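\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\hA{\widehat{\mathbb A}}
\def\GCC{{\mathcal{GC}}}
\def\UU{\overline{\mathcal A}}
\def\cH{{\mathcal H}}
\def\cI{{\mathcal I}}
\def\cL{{\mathcal L}}
\def\cN{{\mathcal N}}
\def\cO{{\mathcal O}}
\def\cP{{\mathcal P}}
\def\fb{{\mathfrak b}}
\def\fy{\varphi}
\def\one{{\mathbf 1}}
\def\x{{\mathbf x}}
\def\wB{{\widetilde B}}
\def\Poi{{\{\cdot,\cdot\}}}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sign}

\begin{document}

\title[The cluster structure on the double of $GL_n$: a short proof]
{The generalized cluster structure on the Drinfeld double of $GL_n$: a short proof}
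\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gekhtman, Shapiro and Vainshtein proved that the ring of regular functions on
the Drinfeld double of $GL_n$ is a generalized upper cluster algebra whose
clusters are log-canonical for the standard Poisson--Lie bracket. We give a short
self-contained proof of this theorem and of its counterpart for the dual
Poisson--Lie group. A degree count determines the Jacobian of the initial
cluster, and this Jacobian controls all other seeds.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Many Poisson varieties of Lie theory have an atlas of log-canonical charts whose
transition maps are cluster transformations; see \cite{GSVb} for the general
theory and \cite{BFZ} for the cluster structure on double Bruhat cells, which is
the model case. For the Drinfeld double $D(GL_n)=GL_n\times GL_n$ such an atlas was
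found by Gekhtman, Shapiro and Vainshtein \cite{GSV}. One of its exchange
relations has $n+1$ terms, so it is a generalized cluster structure of the kind
studied in \cite{CS}. The main theorem of \cite{GSV} asserts that all its cluster
variables are regular, all its clusters are log-canonical, and its upper cluster
algebra is the whole ring of regular functions on the double. A companion theorem
treats the dual Poisson--Lie group.

The proof in \cite{GSV} is long. To place the coordinate ring inside the upper
cluster algebra, it extends the theory of upper bounds, constructs two long
sequences of mutations, and then expresses the entries of $X^{-1}Y$ as Laurent
polynomials in every seed of a subtree of the exchange tree, in six separate
cases. Coprimality of adjacent variables and compatibility with the bracket are
checked for each type of vertex. The papers \cite{Vo,GV} extend the two theorems
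to other Belavin--Drinfeld data by reduction to the standard case, which they
take from \cite{GSV}, and \cite{GSV2} studies a different seed on the double. We
know of no second proof of the original theorems.

In this paper we prove both theorems, for all $n\ge2$, by computing in the
initial seed only. The degrees of the stable variables add up to the dimension of
the variety. Once the initial cluster variables are known to be prime and to
divide their exchange polynomials, this forces the Jacobian of the initial
extended cluster to be the product of the cluster variables. This formula
survives mutation. It yields all the coprimality statements, and it shows that
every regular function is a Laurent polynomial in every cluster. The matrices
$X$ and $Y$ therefore have to be recovered only once, and only at a generic
point. Compatibility follows from the log-canonicity of the initial cluster, with
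no need to know the coefficients. We use neither the Laurent phenomenon nor any
theorem on upper bounds.

The closest precedent for this method is in the work of Fei \cite{Fei} on
branching algebras and Laurent phenomenon algebras, where primality of the seed
is combined with a Jacobian identity deduced from the sum of the frozen weights.
Theorem~\ref{criterion} below follows the same line for generalized exchange
relations. Its proof also contains the starfish argument of \cite{FP} and the
congruence that underlies the proof of the Laurent phenomenon in \cite{FZ}. The
roles of factoriality and of primitive exchange matrices of full rank are familiar
from \cite{GLS,CKQ}. Lemma~\ref{hexagon} is the exchange relation for triples of
flags of Fock and Goncharov \cite{FG}. The seed, its invariance properties and
their use in the bracket, and the normal form of Lemma~\ref{hess} come from
\cite{GSV}; what we need of them is proved here.

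Section~\ref{prelim} fixes the definitions. Section~\ref{main} describes the
seeds, states the theorems, and reduces them to a general criterion and a few
properties of the initial seed. The criterion is proved in Section~\ref{jac},
log-canonicity in Section~\ref{logcan}, and the other properties in
Section~\ref{props}. Three lemmas on matrices are collected in Section~\ref{aux}.

\section{Preliminaries}\label{prelim}

\subsection{Generalized cluster structures and compatible brackets}
A \emph{seed} $\Sigma=(\x,\wB,\cP)$ consists of the following data.
\begin{itemize}
\item An \emph{extended cluster} $\x=(x_1,\dots,x_{N+M})$ of algebraically
independent generators of a field over $\C$. The first $N$ of them are the
\emph{cluster variables}, and the others are \emph{stable}.
\item An integer $N\times(N+M)$ matrix $\wB=(b_{kj})$ whose left $N\times N$ block
is skew-symmetrizable. A stable variable is \emph{isolated} if its column is zero.
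\item For each $k\le N$, a \emph{string} $(p_{k0},\dots,p_{kd_k})$ of monomials in
the stable variables, where $p_{k0}=p_{kd_k}=1$ and $d_k\ge1$ divides
$b_{k1},\dots,b_{kN}$.
\end{itemize}
Put $[b]_+=\max(b,0)$ and $u_k^\pm=\prod_j x_j^{[\pm b_{kj}]_+}$. The $k$th
\emph{exchange polynomial} is
\begin{equation}\label{exch}
P_k=u_k^-Z_k,\qquad
Z_k=\sum_{r=0}^{d_k}p_{kr}\prod_{j}x_j^{\lfloor rb_{kj}/d_k\rfloor}.
\end{equation}
This is the polynomial of \cite[(2.1)]{GSV}, because
$\lfloor rb/d\rfloor+|b|=\lfloor(d-r)|b|/d\rfloor$ for $b<0$. It does not involve
$x_k$, its extreme terms are $u_k^-$ and $u_k^+$, and
\begin{equation}\label{congr}
P_k\equiv u_k^{\pm}\pmod{x_j}\qquad\text{if $j\le N$ and $\pm b_{kj}<0$.}
\end{equation}

The \emph{mutation} in direction $k$ gives a seed $\Sigma^{(k)}$. It replaces $x_k$
by $x_k'=P_k/x_k$, reverses the $k$th string, changes the signs in the $k$th row
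and column of $\wB$, and replaces the other entries by
\begin{equation}\label{mut}
b'_{ji}=b_{ji}+b_{jk}[\varepsilon b_{ki}]_+,\qquad \varepsilon=\sgn b_{jk}.
\end{equation}
Mutation is an involution and does not change $P_k$. It preserves the set of
isolated variables, the greatest common divisor of each row of $\wB$, and the rank
of $\wB$ \cite[Lemma~3.2]{BFZ}. The seeds obtained from $\Sigma$ by repeated
mutations form the \emph{generalized cluster structure} $\GCC(\Sigma)$.

Choose a set $\cI$ of stable variables, and put
\[
\hA=\C[x_{N+1},\dots,x_{N+M}][x^{-1}:x\in\cI],\qquad
\cL(\Sigma)=\hA[x_1^{\pm1},\dots,x_N^{\pm1}].
\]
The \emph{generalized upper cluster algebra} $\UU$ over $\hA$ is the intersection
of the rings $\cL(\Sigma')$ for $\Sigma'\in\GCC(\Sigma)$. A family of functions is
\emph{log-canonical} for a Poisson bracket if $\{\log F,\log F'\}$ is constant for
any two of its members. The bracket is \emph{compatible} with $\GCC(\Sigma)$ if
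every extended cluster is log-canonical.

\subsection{The Drinfeld double of $GL_n$}
Let $\langle A,B\rangle=\tr AB$. Let $\pi_{>0}$ and $\pi_0$ be the projections of a
matrix onto its strictly upper triangular and diagonal parts, and let
$R_+=\pi_{>0}+\frac12\pi_0$. For a nonzero rational function $F(X,Y)$ on $D(GL_n)$
put $\nabla_XF=(\partial F/\partial x_{ji})_{i,j=1}^n$ and
\[
\lambda_X=\nabla_X\log F\cdot X,\qquad \rho_X=X\nabla_X\log F.
\]
Thus $\langle\lambda_X,\xi\rangle$ and $\langle\rho_X,\xi\rangle$ are the derivatives
of $\log F$ along $Xe^{t\xi}$ and $e^{t\xi}X$. Define $\lambda_Y,\rho_Y$ in the same
way, and put $\lambda=\lambda_X+\lambda_Y$, $\rho=\rho_X+\rho_Y$. Primes refer to a
second function $F'$. The \emph{standard Poisson--Lie bracket} on the double is
given by (see \cite{RS} and \cite[Section~2.2]{GSV})
\begin{equation}\label{bracket}
\{\log F,\log F'\}_D=\langle R_+\lambda,\lambda'\rangle-\langle R_+\rho,\rho'\rangle
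+\langle\rho_X,\rho'_Y\rangle-\langle\lambda_X,\lambda'_Y\rangle.
\end{equation}
Since $\langle\rho_Y,\rho_Y'\rangle=\langle\lambda_Y,\lambda_Y'\rangle$, the last two
terms can also be written as
\begin{equation}\label{tail}
\langle\rho,\rho'_Y\rangle-\langle\lambda,\lambda'_Y\rangle.
\end{equation}

If $F$ depends only on $U=X^{-1}Y$, then $\rho=0$, $\lambda_Y=\nabla\log F\cdot U$, and
$\lambda=\lambda_Y-\sigma$ with $\sigma=U\nabla\log F$. So \eqref{bracket} induces a
bracket on functions of $U$,
\begin{equation}\label{dualbracket}
\{\log F,\log F'\}_*=\langle R_+\lambda,\lambda'\rangle-\langle\lambda,\lambda'_Y\rangle.
\end{equation}
Both brackets are polynomial in the matrix entries. The image of the dual
Poisson--Lie group under $(X,Y)\mapsto U$ is the set $GL_n^\dag$ of matrices whose
trailing principal minors are all nonzero.

We write $\cO(\,\cdot\,)$ for rings of regular functions, $\one$ for the identity
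matrix, $e_1,\dots,e_n$ for its columns, and $\cN_-$ for the group of unipotent lower
triangular matrices. In $A_S^T$, the set $S$ lists rows and $T$ lists columns.

\section{Main results}\label{main}

\subsection{Log-canonical basis}
Fix $n\ge2$. Given indices $k,l$, we always put $m=n-k-l$. Consider the matrices
\[
V_k=[e_{n-k+1}\;\dots\;e_n],\qquad W_m=[e_1\;\dots\;e_m],\qquad
K_m=[e_n\;\;Ue_n\;\dots\;U^{m-1}e_n],
\]
and $\Phi_{kl}=[V_k\;\;UV_l\;\;U^2K_m]$. The family $F_n$ consists of the $2n^2$
functions
\begin{align*}
g_{ij}&=\det X_{[i,n]}^{[j,j+n-i]}, && 1\le j\le i\le n,\\
h_{ij}&=\det Y_{[i,i+n-j]}^{[j,n]}, && 1\le i\le j\le n,\\
f_{kl}&=\det[W_m\;\;XV_k\;\;YV_l], && k,l\ge1,\ k+l<n,\\
\fy_{kl}&=(\det X)^{m+1}\psi_{kl}(U),\quad \psi_{kl}=s_{kl}\det\Phi_{kl},
 && k,l\ge1,\ k+l\le n,
\end{align*}
and $c_1,\dots,c_{n-1}$, where $\det(X+tY)=\sum_{r=0}^n(-1)^{r(n-1)}c_rt^r$. Note that
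$c_0=g_{11}$ and $c_n=h_{11}$. The signs are $s_{kl}=(-1)^{k(l+1)}$ for even $n$ and
$s_{kl}=(-1)^{(n-1)/2+\binom k2+\binom l2}$ for odd $n$. We use only that
\begin{equation}\label{signs}
s_{k,n-k}=1,\qquad s_{0l}=s_{l1},\qquad s_{k+1,l-1}=(-1)^ms_{kl}.
\end{equation}
The same formulas make sense for boundary values of the indices. Since
$\Phi_{0l}=U\Phi_{l1}$, they give
\begin{equation}\label{boundary}
\begin{gathered}
f_{k0}=g_{n-k+1,n-k+1},\qquad f_{0l}=h_{n-l+1,n-l+1},\\
f_{k,n-k}=\fy_{k,n-k},\qquad \fy_{0l}=h_{11}\fy_{l1}.
\end{gathered}
\end{equation}
We also put $g_{i,i+1}=f_{n-i,1}$ and $g_{n+1,j}=h_{i,n+1}=1$.

For an invertible lower triangular matrix $b$, let $\chi_k(b)$ be the product of its
last $k$ diagonal entries. Since $b$ preserves the column space of each $V_k$,
\begin{equation}\label{weight}
\psi_{kl}(b^{-1}Ub)=\chi_k(b)\chi_l(b)\chi_1(b)^m(\det b)^{-1}\psi_{kl}(U).
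\end{equation}

The family $F_n^\dag$ is obtained by evaluating $\fy_{kl}$, $f_{kl}$, $h_{ii}$ and $c_r$
at $(X,Y)=(\one,U)$. For $i=m+1$ and $j=n-l+1$ we have
$f_{kl}(\one,U)=(-1)^{(n-i)(j-i)}h_{ij}(U)$. So $F_n^\dag$ consists of the $n^2$ functions
$\psi_{kl}(U)$, $(-1)^{(n-i)(j-i)}h_{ij}(U)$ for $2\le i\le j\le n$, $h_{11}(U)$, and
$c_r(\one,U)$, as in \cite{GSV}.

\begin{theorem}\label{basis}
The family $F_n$ is log-canonical for $\Poi_D$, and the family $F_n^\dag$ is
log-canonical for $\Poi_*$.
\end{theorem}

\subsection{Initial quiver}
The stable variables in $F_n$ are $g_{i1}$, $h_{1j}$ and $c_r$, and the $c_r$ are
isolated. The table lists the monomials $u^\pm$ of each cluster variable. The
corresponding row of $\wB$ is the exponent vector of $u^+/u^-$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l|l|l}
 & \text{range} & u^+ & u^-\\ \hline
g_{ij} & 2\le j\le i & g_{i+1,j+1}\,g_{i,j-1}\,g_{i-1,j} & g_{i-1,j-1}\,g_{i,j+1}\,g_{i+1,j}\\
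h_{ij} & 2\le i<j & h_{i+1,j+1}\,h_{i,j-1}\,h_{i-1,j} & h_{i-1,j-1}\,h_{i,j+1}\,h_{i+1,j}\\
h_{ii} & 2\le i & f_{1,n-i}\,h_{i-1,i} & f_{1,n-i+1}\,h_{i,i+1}\\
f_{kl} & m\ge1 & f_{k+1,l-1}\,f_{k,l+1}\,f_{k-1,l} & f_{k-1,l+1}\,f_{k,l-1}\,f_{k+1,l}\\
\fy_{kl} & m=0,\ l\ge2 & \fy_{k,l-1}\,f_{k-1,l} & \fy_{k-1,l}\,f_{k,l-1}\\
\fy_{kl} & m\ge1,\ l\ge2 & \fy_{k+1,l}\,\fy_{k,l-1}\,\fy_{k-1,l+1} & \fy_{k-1,l}\,\fy_{k,l+1}\,\fy_{k+1,l-1}\\
\fy_{k1} & 2\le k\le n-2 & \fy_{k-1,2}\,\fy_{1k} & \fy_{k2}\,\fy_{1,k-1}\\
\fy_{n-1,1} & n>2 & g_{11}\,f_{n-2,1}\,\fy_{1,n-1} & g_{22}\,\fy_{1,n-2}\\
\fy_{11} & n>2 & h_{11}\,\fy_{21}^n & g_{11}\,\fy_{12}^n\\
\fy_{11} & n=2 & g_{11}\,h_{22}^2 & h_{11}\,g_{22}^2
\end{array}
\]
The identifications \eqref{boundary} are in force. In the sixth row with $k=1$ they
produce a factor $h_{11}$ in both monomials, which is to be cancelled.

Dividing the row of $\fy_{11}$ by $n$ makes the left square block of $\wB$
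skew-symmetric. The table encodes the quiver $Q_n$ of \cite[Section~3.2]{GSV}: arrows
go from a vertex to the factors of $u^+$, and to it from the factors of $u^-$. The
quiver $Q_n^\dag$ is the full subquiver on the vertices $\fy_{kl}$, $f_{kl}$, $h_{ii}$,
$c_r$, with all the $h_{ii}$ frozen.

\subsection{Exchange relations}
The variable $\fy_{11}$ has $d=n$ and the string $(1,c_1,\dots,c_{n-1},1)$. All other
cluster variables have $d=1$ and the exchange polynomial $u^++u^-$. This defines
$\cP_n$. By \eqref{exch}, the exchange polynomial of $\fy_{11}$ for $n>2$ is
\begin{equation}\label{special}
\sum_{r=0}^nc_r\fy_{21}^r\fy_{12}^{n-r}=\det\bigl((-1)^{n-1}\fy_{12}X+\fy_{21}Y\bigr),
\end{equation}
and for $n=2$ it is $\det(g_{22}Y-h_{22}X)$.

Put $\Sigma_n=(F_n,Q_n,\cP_n)$ and $\Sigma_n^\dag=(F_n^\dag,Q_n^\dag,\cP_n)$. The only
neighbors of $f_{kl}$ and $\fy_{kl}$ outside $Q_n^\dag$ are the $g_{ii}$, which equal $1$
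at $X=\one$. Hence the exchange polynomials of $\Sigma_n^\dag$ are restrictions of those
of $\Sigma_n$ to $X=\one$.

\subsection{Statement of main results}
The following are Theorems~3.6 and~3.8 of \cite{GSV}.

\begin{theorem}\label{structure}
{\rm(i)} The structure $\GCC(\Sigma_n)$ is compatible with $\Poi_D$, and all its cluster
variables are regular functions on $D(GL_n)$.

{\rm(ii)} Its generalized upper cluster algebra over
\[
\hA=\C[g_{11}^{\pm1},g_{21},\dots,g_{n1},h_{11}^{\pm1},h_{12},\dots,h_{1n},c_1,\dots,c_{n-1}]
\]
equals $\cO(D(GL_n))$.
\end{theorem}

\begin{theorem}\label{dual}
{\rm(i)} The structure $\GCC(\Sigma_n^\dag)$ is compatible with $\Poi_*$, and all its
cluster variables are regular functions on $GL_n^\dag$.

{\rm(ii)} Its generalized upper cluster algebra over
\[
\hA=\C[h_{11}(U)^{\pm1},\dots,h_{nn}(U)^{\pm1},c_1(\one,U),\dots,c_{n-1}(\one,U)]
\]
equals $\cO(GL_n^\dag)$.
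\end{theorem}

\subsection{The outline of the proof}
Call a seed \emph{nondegenerate} if $\wB$ has rank $N$, every row with $d_k=1$ has
greatest common divisor $1$, and the coefficients $p_{kr}$ with $k\le N$ and $0<r<d_k$
are pairwise distinct isolated variables. Mutations preserve this property.

\begin{theorem}\label{criterion}
Let $\Sigma$ be a nondegenerate seed whose variables are homogeneous rational
functions of $z=(z_1,\dots,z_{N+M})$ and generate the field $\C(z)$. Assume that the
stable variables are polynomials, and that the non-isolated ones are irreducible. Let
$\cI$ be a set of non-isolated stable variables, and put
$\cO=\C[z][x^{-1}:x\in\cI]$. Suppose that
\begin{itemize}
\item[(a)] $x_1,\dots,x_N$ are prime elements of $\cO$;
\item[(b)] $x_k$ divides $P_k$ in $\cO$ for every $k\le N$;
\item[(c)] $\deg x_{N+1}+\dots+\deg x_{N+M}=N+M$.
\end{itemize}
Then all cluster variables of $\GCC(\Sigma)$ lie in $\cO$, and $\UU=\cO$. Moreover, any
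Poisson bracket on $\cO$ for which $\x$ is log-canonical is compatible with
$\GCC(\Sigma)$.
\end{theorem}

The hypotheses are supplied by the next statement.

\begin{proposition}\label{hyp}
The following hold for $\Sigma_n$ with $\cO=\cO(D(GL_n))$, and for $\Sigma_n^\dag$ with
$\cO=\cO(GL_n^\dag)$.
\begin{itemize}
\item[(i)] The seed is nondegenerate.
\item[(ii)] Its variables generate the field of fractions of $\cO$.
\item[(iii)] Its cluster variables are prime elements of $\cO$.
\item[(iv)] Each cluster variable divides its exchange polynomial in $\cO$.
\end{itemize}
\end{proposition}

\begin{proof}[Proof of Theorems~\ref{structure} and~\ref{dual}]
Apply Theorem~\ref{criterion} with $\cI=\{g_{11},h_{11}\}$ for $\Sigma_n$, and with
$\cI=\{h_{11},\dots,h_{nn}\}$ for $\Sigma_n^\dag$. All the variables are homogeneous in
the matrix entries. The non-isolated stable ones are determinants of matrices of
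independent variables, hence irreducible. The degrees of the stable variables add up
to
\[
2(1+\dots+n)+(n-1)n=2n^2\quad\text{and}\quad(1+\dots+n)+(1+\dots+(n-1))=n^2,
\]
respectively, which is (c). The rest is Proposition~\ref{hyp} and
Theorem~\ref{basis}.
\end{proof}

\begin{remark}
In \cite{GSV} the constants $\{\log x_i,\log x_j\}$ are required to be integers. This
is a matter of normalization. For the bracket \eqref{bracket} the proofs below give
constants in $\frac12\Z$ in every cluster, and $\{\log g_{n1},\log g_{n2}\}_D=\frac12$.
\end{remark}

\section{Upper cluster algebras and Jacobians}\label{jac}

In this section we prove Theorem~\ref{criterion}. Every seed of $\GCC(\Sigma)$ is
nondegenerate, and its variables generate $\C(z)$. In particular, its Jacobian
$J=\det(\partial x_i/\partial z_j)$ is nonzero. The ring $\cO$ is factorial, and its
units are constant multiples of Laurent monomials in the elements of $\cI$.

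In a seed satisfying (a), each non-isolated variable is a prime or a unit of $\cO$.
By algebraic independence, a cluster variable $x_j$ then \emph{divides no other
non-isolated variable}. We write $\nu_j$ for the order of vanishing along $x_j$.

\begin{lemma}\label{irrP}
In every seed, $P_k$ is an irreducible polynomial in the variables of the seed, and
it is not a monomial.
\end{lemma}

\begin{proof}
It contains the distinct coprime terms $u_k^\pm$, so it has no nonconstant monomial
factor. If $d_k>1$, then $P_k$ is linear in $p_{k1}$ with a monomial coefficient. If
$d_k=1$, then the $k$th row of $\wB$ belongs to a basis of $\Z^{N+M}$, so an invertible
monomial substitution turns $Z_k$ into $1+t$. In both cases one factor in any
factorization of $P_k$ is a monomial, hence a constant.
\end{proof}

\begin{lemma}\label{order}
If a seed satisfies {\rm(a)}, then $\nu_j(J)\ge\sum_{k=1}^N\nu_j(P_k)$ for every
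$j\le N$.
\end{lemma}

\begin{proof}
Let $T$ be the set of all $k$ such that $x_j$ divides $P_k$. By \eqref{congr},
$b_{kj}=0$ for $k\in T$. We claim that the vectors
$(\partial P_k/\partial x_i)_{i\ne j}$, $k\in T$, are linearly independent over the field
of fractions of $\cO/(x_j)$.

If $d_k>1$, then $P_k$ is the only exchange polynomial that involves $p_{k1}$, and
$\partial P_k/\partial p_{k1}$ is a monomial in non-isolated variables other than $x_j$.
Such a $k$ therefore cannot occur in a linear relation. If $d_k=1$, then
$u_k^-\equiv-u_k^+$ gives $x_i\,\partial P_k/\partial x_i\equiv b_{ki}u_k^+$ for all $i$.
The rows of $\wB$ are independent, and the claim follows.

Choose a maximal minor $\delta$ of this system of vectors that is not divisible by
$x_j$. In the list $x_1,\dots,x_{N+M}$, replace the variables that index its columns by
the $P_k$, $k\in T$. The Jacobian of the new list is $\pm\delta J$. The list still
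contains $x_j$, and $dx_j\wedge d(x_j^aw)=x_j^a\,dx_j\wedge dw$ for $w\in\cO$. So
$\nu_j(\delta J)\ge\sum_{k\in T}\nu_j(P_k)$.
\end{proof}

Call a seed of $\GCC(\Sigma)$ \emph{good} if it satisfies (a) and (b) and its Jacobian
is a constant multiple of $x_1\cdots x_N$.

\begin{lemma}
The initial seed is good.
\end{lemma}

\begin{proof}
By (b) and Lemma~\ref{order}, $Q=J/(x_1\cdots x_N)$ lies in $\cO$. It is homogeneous of
degree $\sum_{i>N}\deg x_i-(N+M)$, which is zero by (c). Furthermore,
\[
d\log x_1\wedge\dots\wedge d\log x_{N+M}
=\frac{Q}{x_{N+1}\cdots x_{N+M}}\,dz_1\wedge\dots\wedge dz_{N+M}.
\]
The left hand side has at most a simple pole along any irreducible hypersurface
$\{p=0\}$, as one sees by writing $x_i=p^{a_i}w_i$ with $w_i$ of order zero along it.
Taking $p\in\cI$, we find that $Q$ has no poles. So $Q$ is a polynomial of degree zero.
\end{proof}

\begin{lemma}\label{laurent}
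For a good seed $\Sigma'$ one has $\cO[x_1^{-1},\dots,x_N^{-1}]=\cL(\Sigma')$.
\end{lemma}

\begin{proof}
The left hand side is the coordinate ring of an open set $\Omega\subset\C^{N+M}$, and it
contains $\cL(\Sigma')$. Since $J$ does not vanish on $\Omega$, the map
$\x\colon\Omega\to\C^{N+M}$ is a local biholomorphism. Write a regular function on
$\Omega$ as $p(\x)/q(\x)$ with coprime polynomials $p$ and $q$. Suppose that $q(\x)$
vanishes at a point of $\Omega$. Near the image of this point, the hypersurface
$\{q=0\}$ is then contained in $\{p=0\}$, which contradicts coprimality. So $q(\x)$ is a
unit on $\Omega$. By (a), it is a constant times a Laurent monomial in $x_1,\dots,x_N$
and the elements of $\cI$.
\end{proof}

\begin{lemma}\label{propagate}
A mutation of a good seed is good.
\end{lemma}

\begin{proof}
Consider the mutation in direction $k$. By (b), $x_k'\in\cO$. The new Jacobian is
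$J\,\partial x_k'/\partial x_k=-Jx_k'/x_k$, as required.

Since $\nu_j(J)=1$ and $\nu_j(P_j)\ge1$, Lemma~\ref{order} gives $\nu_j(P_k)=\delta_{jk}$.
Hence none of $x_1,\dots,x_N$ divides $x_k'$. By Lemmas~\ref{irrP} and~\ref{laurent},
$x_k'$ is prime in $\cO[x_1^{-1},\dots,x_N^{-1}]$. So it is prime in $\cO$, and (a) holds.

Condition (b) is clear in direction $k$, and in the directions $j$ with $b_{jk}=0$,
where $P_j$ does not change. Let $b_{jk}\ne0$ and $\varepsilon=\sgn b_{jk}$. Since $d_j$
divides $b_{jk}$, formulas \eqref{exch} and \eqref{mut} show that the mutation
multiplies the $r$th term of $Z_j$ by
\[
\bigl(u_k^\varepsilon/(x_kx_k')\bigr)^{rb_{jk}/d_j}.
\]
We have $\varepsilon b_{kj}<0$, so $x_kx_k'\equiv u_k^\varepsilon\not\equiv0\pmod{x_j}$ by
\eqref{congr}. Thus the new $Z_j$ and the old one have the same image in the field of
fractions of $\cO/(x_j)$, and this image is zero by (b). So $x_j$ divides the new $P_j$.
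\end{proof}

\begin{proof}[Proof of Theorem~\ref{criterion}]
All seeds are good. So all cluster variables lie in $\cO$, and $\cO\subseteq\UU$ by
Lemma~\ref{laurent}. Conversely, let $F\in\UU$. Since $F\in\cL(\Sigma)$, the only primes of
$\cO$ that can occur in its denominator are $x_1,\dots,x_N$. But $F\in\cL(\Sigma^{(k)})$,
and $x_k$ divides no cluster variable of $\Sigma^{(k)}$. Hence $F\in\cO$.

Now let the extended cluster of some seed $\Sigma'$ be log-canonical, and let $j\ne k$.
The derivation $\{\log x_j,\cdot\}$ multiplies each Laurent monomial in this extended
cluster by a constant. Therefore
\[
\{x_j,x_k'\}=x_j\widetilde P/x_k=x_jx_k'\,\widetilde P/P_k,
\]
where $\widetilde P$ is a linear combination of the terms of $P_k$. The left hand side
lies in $\cO$, so it is a Laurent polynomial in the variables of the mutated seed. By
Lemma~\ref{irrP}, the polynomial $P_k$ divides $\widetilde P$, and the quotient is
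constant for degree reasons. So the mutated extended cluster is log-canonical, and
compatibility follows by induction.
\end{proof}

\section{Proof of Theorem~\ref{basis}}\label{logcan}

Let $\fb_+^\circ$ (resp.\ $\fb_-^\circ$) be the set of upper (resp.\ lower) triangular
matrix functions with constant diagonal. The pairing of two elements of $\fb_+^\circ$,
or of two elements of $\fb_-^\circ$, is constant. If a function is multiplied by a
character under the action of a triangular group, then the corresponding logarithmic
gradient lies in $\fb_\pm^\circ$.

All functions in $F_n$ are homogeneous in $Y$. They are also homogeneous under
simultaneous left or right multiplication of $X$ and $Y$ by diagonal matrices. So
$\tr\rho_Y=\tr\lambda_Y$ and the diagonals of $\lambda$ and $\rho$ are constant. The
definitions and \eqref{weight} give in addition
\[
\begin{array}{lll}
g_{ij}\colon & \lambda_Y=\rho_Y=0, & \rho\in\fb_+^\circ;\\
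h_{ij}\colon & \lambda_X=\rho_X=0, & \lambda\in\fb_-^\circ;\\
f_{kl}\colon & \lambda_X,\lambda_Y\in\fb_-^\circ, & \rho\in\fb_+^\circ;\\
\fy_{kl}\colon & \lambda\in\fb_-^\circ, & \rho=(m+1)\one;\\
c_r\colon & \lambda=\one, & \rho=\one.
\end{array}
\]
The first term of \eqref{bracket} is constant if $\lambda\in\fb_-^\circ$, and the second is
constant if $\rho'\in\fb_+^\circ$. By skew-symmetry, each pair of functions may be taken
in whichever order is convenient.

\smallskip\noindent\emph{Two $g$-functions.} Up to a constant, the bracket equals
$\sum_{a<b}\lambda_{ab}\lambda'_{ba}$. Let $S$ and $S'$ be the column intervals of the two
minors, with $\max S'\le\max S$. The entry $\lambda_{ab}$ is the logarithmic derivative
under adding a multiple of column $b$ to column $a$. For $a\ne b$ it vanishes unless
$a\in S$ and $b\notin S$. A nonzero summand thus requires $b>\max S$ and $b\in S'$, which
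is impossible.

\smallskip\noindent\emph{Two $h$-functions.} Up to a constant, the bracket equals
$-\sum_{a<b}\rho_{ab}\rho'_{ba}$. Let $S$ and $S'$ be the row intervals, with
$\min S\le\min S'$. For $a\ne b$, the entry $\rho_{ab}$ vanishes unless $b\in S$ and
$a\notin S$. A nonzero summand requires $a<\min S$ and $a\in S'$, which is impossible.

\smallskip
In all other cases we may assume that $F$ is not a $g$-function and $F'$ is not an
$h$-function. Then only the last two terms of \eqref{bracket} matter. They vanish if $F$
is an $h$-function or $F'$ is a $g$-function. If $F=c_r$, they are constant by
\eqref{tail}. Three cases remain.

\smallskip\noindent\emph{$F=f_{kl}$ and $F'=f_{k'l'}$ with $l'\le l$.} The term
$\langle\lambda_X,\lambda_Y'\rangle$ is constant. Differentiating the determinant shows
that $\rho_X$ is the projection onto the span of $XV_k$ along the span of $W_m$ and
$YV_l$. Similarly, $\rho_Y'$ is a projection onto the span of $YV_{l'}$. Hence
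$\rho_X\rho_Y'=0$.

\smallskip\noindent\emph{$F=\fy_{kl}$ and $F'=f_{k'l'}$.} Both terms of \eqref{tail} are
constant, because $\rho$ is a constant scalar matrix and $\lambda,\lambda'_Y\in\fb_-^\circ$.

\smallskip\noindent\emph{$F=\fy_{kl}$ and $F'=\fy_{k'l'}$ with $m'\le m$.} By \eqref{tail}
we have to show that $\langle\lambda,\lambda_Y'\rangle$ is constant. Each column of
$\Phi_{kl}$ has the form $U^ie_j$. Let $\theta_{ij}$ be the corresponding row of
$\Phi_{kl}^{-1}$. Replacing $(X,Y)$ by $(XA,YA)$ in $\fy_{kl}$ amounts to multiplying by
$(\det A)^m$ and replacing each column $U^ie_j$ by $U^iAe_j$. Therefore
\[
\lambda=m\one+\sum_{(i,j)}e_j\theta_{ij}U^i.
\]
Let $1\le p\le m$. If $j<n$, then $i\le1$, so $U^{i+p}e_n$ is another column of
$\Phi_{kl}$ and is annihilated by $\theta_{ij}$. Hence
\begin{equation}\label{krylov}
\lambda U^pe_n\in mU^pe_n+\C e_n\quad(1\le p\le m),\qquad \lambda e_n=\lambda_{nn}e_n,
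\end{equation}
where the second relation holds because $\lambda$ is lower triangular.

Now $\langle\lambda,\lambda'_Y\rangle$ is the derivative of $\log\det\Phi_{k'l'}$ in the
direction $\dot U=U\lambda$. The columns $e_j$ do not move. The derivative of the column
$Ue_j$ is $\lambda_{jj}Ue_j$ plus a combination of the columns $Ue_i$ with $i>j$. For
$2\le i\le m'+1$, by \eqref{krylov}, the derivative of the column $U^ie_n$ is
\[
\sum_{p=0}^{i-1}U^{i-p}\lambda U^pe_n\in\bigl(\lambda_{nn}+(i-1)m\bigr)U^ie_n
+\C Ue_n+\dots+\C U^{i-1}e_n.
\]
So $\Phi_{k'l'}^{-1}\dot\Phi_{k'l'}$ has a constant diagonal, and hence a constant trace.
This proves the theorem for $F_n$.

\smallskip\noindent\emph{The family $F_n^\dag$.} As functions of $(X,Y)$, the $\psi_{kl}(U)$
and $c_r(\one,U)$ are Laurent monomials in $F_n$, so they form a log-canonical family.
Let $F'=h_{i'j'}(U)$ and let $F$ be any member of $F_n^\dag$. Then
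$\lambda_Y'\in\fb_-^\circ$, and $\lambda$ and $\sigma'$ have constant diagonals. The bracket
\eqref{dualbracket} equals
\[
\langle R_+\lambda-\lambda,\lambda'_Y\rangle-\langle R_+\lambda,\sigma'\rangle,
\]
and $R_+\lambda-\lambda\in\fb_-^\circ$. Up to a constant, this is
$-\langle\pi_{>0}\lambda,\sigma'\rangle$. If $F$ is $\psi_{kl}$ or $c_r$, then
$\pi_{>0}\lambda=0$. If $F=\pm h_{ij}(U)$, then $\pi_{>0}\lambda=-\pi_{>0}\sigma$, and we get
$\sum_{a<b}\sigma_{ab}\sigma'_{ba}$. This is the sum considered above for two
$h$-functions, with $U$ in place of $Y$, and it vanishes for $i\le i'$. \qed

\section{Proof of Proposition~\ref{hyp}}\label{props}

\subsection{Nondegeneracy}
Order the non-isolated variables of $\Sigma_n$ in five consecutive groups:
\begin{enumerate}
\item $g_{ij}$ with $i>j$, by increasing $j$, and then by decreasing $i$;
\item $h_{ij}$ with $i<j$, by increasing $i$, and then by decreasing $j$;
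\item $f_{kl}$ with $k\ge0$, $l\ge1$, $k+l<n$, by increasing $k$, and then by increasing
$l$ (this group includes $h_{22},\dots,h_{nn}$);
\item $\fy_{kl}$, by decreasing $k+l$, and then by decreasing $l$;
\item $g_{11},\dots,g_{nn},h_{11}$.
\end{enumerate}
By the table, the first variable that occurs in $u^+u^-$ is
\[
\begin{array}{llll}
g_{i,j-1} & \text{for } g_{ij}, & f_{k-1,l} & \text{for } f_{kl},\ k,l\ge1,\ k+l\le n,\\
h_{i-1,j} & \text{for } h_{ij},\qquad & \fy_{k,l+1} & \text{for } \fy_{kl},\ k+l<n.
\end{array}
\]
These variables are pairwise distinct, so the rows of $\wB$ are independent. Except in
the row of $\fy_{11}$, the leading entries are $\pm1$. The matrix of $\Sigma_n^\dag$
consists of some of these rows, from which only entries in group (5) are removed, so
the same argument applies to it. The condition on the strings is clear. This proves
(i).

\subsection{Birationality}
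No $\psi_{kl}$ is identically zero, by Lemma~\ref{hess}(ii). So the points at which all
non-isolated variables are nonzero form a nonempty Zariski open set. We show that a
point of this set is determined by the values of the variables. A generically
injective rational map between complex affine spaces of the same dimension is
birational, so this will prove (ii).

We use the following remark three times. Suppose that each unknown entry of a matrix
is the upper left corner of a minor whose value is known, and that its cofactor in
this minor is nonzero. Then the unknown entries can be found one at a time, going
through the rows from the bottom and through each row from the right.

\smallskip\noindent\emph{Step 1: the coset $Y\cN_-$.} Since all $h_{ii}$ are nonzero,
$Y\in B\cN_-$ for an upper triangular $B$, and $h_{ij}(B)=h_{ij}(Y)$. The entry $B_{ij}$,
$i\le j$, is the corner of $h_{ij}$, with the cofactor $h_{i+1,j+1}$. So $B$ is
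determined.

\smallskip\noindent\emph{Step 2: the matrix $X$.} The functions $f_{kl}(X,Y)=f_{kl}(X,B)$
are minors of $[X\;B]$. For $j\le i$, the entry $x_{ij}$ is the corner of $g_{ij}$, with
the cofactor $g_{i+1,j+1}$. For $j>i$, it is the corner of $f_{n-j+1,j-i}$, with the
cofactor $f_{n-j,j-i}$. So $X$ is determined, and with it the coset $U\cN_-$. For
$\Sigma_n^\dag$ this step is omitted, and Step~1 is applied to $U$.

\smallskip\noindent\emph{Step 3: the $\cN_-$-conjugacy class of $U$.} We know the values
$\psi_{kl}(U)$ and the characteristic polynomial of $U$. By Lemma~\ref{hess}(i), $U$ is
$\cN_-$-conjugate to a matrix $H\in\cH$, and $\psi_{kl}(H)=\psi_{kl}(U)$ by
\eqref{weight}. By Lemma~\ref{hess}(ii), the values $\psi_{k1}$ and $\det U$ determine
$\beta_1,\dots,\beta_n$. The other $\psi_{kl}$ then determine the minors
$\det H_{[m+2,n-k]}^{[n-l+1,n-1]}$. Their corners run through all the entries $H_{pq}$
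with $2\le p\le q\le n-1$, and the cofactor of the corner is the nonzero minor that
corresponds to $(k,l-1)$. So rows $2,\dots,n$ of $H$ are determined. The first row is
determined by Lemma~\ref{hess}(iii).

\smallskip\noindent\emph{Step 4: the matrix $U$.} Suppose that $A\in\cN_-$ and
$AUA^{-1}\in U\cN_-$. Then $U^{-1}AU\in\cN_-$, so $A$ preserves the two complete flags
spanned by the $V_k$ and by the $UV_k$. These flags are transversal, because
$\det[V_k\;\;UV_{n-k}]=\psi_{k,n-k}\ne0$. Hence $A$ is diagonalizable. It is also
unipotent, so $A=\one$. Thus $U$ is determined, and so is $Y=XU$.

\subsection{Irreducibility}
The functions $g_{ij}$, $h_{ij}$, $f_{kl}$ are determinants of matrices of independent
variables, so they are irreducible polynomials. Let us show that $\psi_{kl}$ is
irreducible in $\C[U]$.

The lower triangular group is connected, so by \eqref{weight} each irreducible factor
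of $\psi_{kl}$ is an eigenvector for it. In other words, each factor is a highest weight
vector for the conjugation action of $GL_n$ on $\C[U]$. Its weight is dominant, and so
has a unique expression
\[
\chi_1^{a_1}\cdots\chi_{n-1}^{a_{n-1}}\,{\det}^{-a},\qquad a_1,\dots,a_{n-1}\ge0.
\]
Scalar matrices act trivially, so $\sum_jja_j=na$. Thus $a$ is a nonnegative integer,
and $a=0$ only for the trivial weight. The number $a$ is additive in products, and it
equals $1$ for $\psi_{kl}$ by \eqref{weight}. Hence all the factors but one have trivial
weight. Such a factor is invariant under conjugation, and therefore depends only on the
characteristic polynomial of $U$.

Choose $H\in\cH$ with $\psi_{kl}(H)\ne0$ and $\gamma_{n-1}\ne0$. By Lemma~\ref{hess}(ii),
the value $\psi_{kl}(H)$ does not depend on $\beta_n,H_{11},\dots,H_{1,n-1}$. By
Lemma~\ref{hess}(ii) and (iii), these entries can be chosen so that $H$ has any
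prescribed characteristic polynomial. An invariant factor of $\psi_{kl}$ therefore has no
zeros, and is constant. So $\psi_{kl}$ is irreducible.

The map $(X,Y)\mapsto(X,U)$ is an automorphism of $GL_n\times\Mat_n$, so $\fy_{kl}$ is
prime in $\cO(GL_n\times\Mat_n)$. Finally, a prime element remains prime in a
localization unless it becomes a unit. For our cluster variables this is excluded by
algebraic independence. This proves (iii).

\subsection{Regularity}
It suffices to treat $\Sigma_n$, since the statement for $\Sigma_n^\dag$ follows by
restriction to $X=\one$. By (iii), we have to show that the exchange polynomial of a
cluster variable vanishes at each point of $D(GL_n)$ where the variable does. Fix such a
point.

\smallskip\noindent\emph{Vertices of degree six.} For $f_{kl}$, apply Lemma~\ref{hexagon}
to $[W_m\;\;XV_k\;\;YV_l]$. For $g_{ij}$ with $i<n$, apply it with
$(p,q,r)=(i-1,1,n-i)$ to the sequences
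\[
(e_1,e_2,\dots),\qquad(Xe_j,Xe_{j-1}),\qquad(Xe_{j+1},\dots,Xe_n,Ye_n).
\]
For $\fy_{kl}$ with $m\ge1$ and $l\ge2$, apply it to $[V_k\;\;UV_l\;\;U^2K_m]$. In the last
case the two products acquire the same power of $\det X$. They also acquire the same
sign, since \eqref{signs} gives
\[
\frac{s_{k+1,l}}{s_{k,l+1}}=\frac{s_{k,l-1}}{s_{k-1,l}}=(-1)^{m+1},\qquad
s_{k-1,l+1}=s_{k+1,l-1}.
\]

\smallskip\noindent\emph{The vertices $g_{nj}$, and $h_{ij}$ with $i<j$.} If
$g_{nj}=x_{nj}=0$, then $g_{n-1,j}=x_{n-1,j}g_{n,j+1}$ and
$g_{n-1,j-1}=-x_{n-1,j}g_{n,j-1}$, so $u^++u^-=0$. For $i<j$, the variable $h_{ij}$ and
its exchange polynomial are obtained from those of $g_{ji}$ by substituting $Y^T$ for
$X$.

\smallskip
In the next three cases the variable is, up to a unit, the determinant of a matrix $A$,
which is singular at our point. We select two columns of $A$. Let $\alpha$ and $\beta$ be
the numbers attached to them by Lemma~\ref{rankone}, and let $\theta$ be the linear form
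from that lemma.

\smallskip\noindent\emph{The vertex $h_{ii}$.} Take $A=[W_{i-1}\;\;YV_{n-i+1}]$ and the
columns $e_{i-1}$, $Ye_i$. Then
\begin{align*}
f_{1,n-i+1}&=(-1)^{i}\alpha\theta(Xe_n), & h_{i-1,i}&=(-1)^{n-1}\alpha\theta(e_n),\\
f_{1,n-i}&=(-1)^{i-1}\beta\theta(Xe_n), & h_{i,i+1}&=(-1)^{n-1}\beta\theta(e_n),
\end{align*}
so $u^++u^-=0$.

\smallskip\noindent\emph{The vertex $\fy_{kl}$ with $m=0$, $l\ge2$.} Take
$A=[XV_k\;\;YV_l]$ and the first columns of its two blocks. With
$w=(-1)^{n-1}(\det X)\,YUe_n$ we have
\begin{align*}
f_{k-1,l}&=\alpha\theta(e_1), & \fy_{k-1,l}&=s_{k-1,l}\,\alpha\theta(w),\\
f_{k,l-1}&=\beta\theta(e_1), & \fy_{k,l-1}&=s_{k,l-1}\,\beta\theta(w).
\end{align*}
By \eqref{signs}, $s_{k,l-1}=-s_{k-1,l}$, so $u^++u^-=0$.

\smallskip\noindent\emph{The vertex $\fy_{k1}$ with $2\le k\le n-1$.} Take
$A=\Phi_{k1}=[V_k\;\;UK_{n-k}]$ and its first and last columns. With
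$w=(\det U)\,U^{-1}e_n$ we have
\[
\det\Phi_{1,k-1}=\alpha\theta(w),\qquad\det\Phi_{1k}=\beta\theta(w).
\]
If $k\le n-2$, then also
\[
\det\Phi_{k-1,2}=(-1)^{k-1}\alpha\theta(Ue_{n-1}),\qquad
\det\Phi_{k2}=(-1)^k\beta\theta(Ue_{n-1}).
\]
The powers of $\det X$ in $u^+$ and $u^-$ agree, and \eqref{signs} shows that
$s_{k-1,2}s_{1k}$ and $s_{k2}s_{1,k-1}$ both equal $s_{k1}s_{k+1,1}$. So $u^++u^-=0$.
If $k=n-1$, then $f_{n-2,1}=\alpha\theta(v)$ and $g_{22}=\beta\theta(v)$ with
$v=(\det X)X^{-1}e_1$. Hence
\[
u^++u^-=(\det X)^2\alpha\beta\,\theta(v)\theta(w)\,(1+s_{1,n-2}),
\]
and $s_{1,n-2}=-s_{0,n-1}=-1$.

\smallskip\noindent\emph{The special vertex.} Let $n>2$, and put
$\theta(v)=\det[v\;\;K_{n-1}]$. Then $\det\Phi_{21}=\theta(e_{n-1})$ and
$\det\Phi_{12}=-\theta(Ue_{n-1})$. If $\theta=0$, then \eqref{special} vanishes. Otherwise
$\ker\theta$ is the span of $K_{n-1}$. This span contains $U^{n-1}e_n$, because
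$\Phi_{11}=K_n$ is singular, so it is $U$-invariant. Thus $\theta U=\tau\theta$ for an
eigenvalue $\tau$ of $U$. Since $s_{21}=(-1)^{n-1}s_{12}$, we get
$(-1)^{n-1}\fy_{12}=-\tau\fy_{21}$, and \eqref{special} equals
$\fy_{21}^n\det X\det(U-\tau\one)=0$.

If $n=2$, then $(g_{22}Y-h_{22}X)e_2=-\fy_{11}e_1=0$, so $\det(g_{22}Y-h_{22}X)=0$. This
proves (iv). \qed

\section{Auxiliary results from matrix theory}\label{aux}

\subsection{Singular matrices}

\begin{lemma}\label{rankone}
Let $A$ be a singular $n\times n$ matrix, and let $A^{(i)}$ be obtained from it by
deleting the $i$th column. There exist numbers $\alpha_1,\dots,\alpha_n$ and a linear form
$\theta$ such that $\det[v\;\;A^{(i)}]=\alpha_i\theta(v)$ for all $i$ and all $v\in\C^n$.
\end{lemma}

\begin{proof}
Up to sign, the form $v\mapsto\det[v\;\;A^{(i)}]$ is the $i$th row of the adjugate of $A$.
The adjugate of a singular matrix has rank at most one.
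\end{proof}

\begin{lemma}\label{hexagon}
Let $(a_i)$, $(b_i)$, $(c_i)$ be sequences of vectors in $\C^n$. For $p+q+r=n$, let
$\Delta_{p,q,r}$ be the determinant formed by their first $p$, $q$ and $r$ terms, each
sequence being always written in increasing order or always in decreasing order. If
$p,q,r\ge1$ and $\Delta_{p,q,r}=0$, then
\[
\Delta_{p+1,q-1,r}\Delta_{p,q+1,r-1}\Delta_{p-1,q,r+1}
+\Delta_{p+1,q,r-1}\Delta_{p-1,q+1,r}\Delta_{p,q-1,r+1}=0.
\]
\end{lemma}

\begin{proof}
Each index takes the same three values in the two products. So reversing a sequence
multiplies both products by the same sign, and we may assume that all three orders are
decreasing. Apply Lemma~\ref{rankone} to the matrix of $\Delta_{p,q,r}$, and let
$\alpha,\beta,\gamma$ correspond to the columns $a_p,b_q,c_r$. The first product is
\[
\beta\theta(a_{p+1})\cdot(-1)^p\gamma\theta(b_{q+1})\cdot(-1)^{p+q-1}\alpha\theta(c_{r+1}),
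\]
and the second is
\[
\gamma\theta(a_{p+1})\cdot(-1)^{p-1}\alpha\theta(b_{q+1})\cdot(-1)^{p+q-1}\beta\theta(c_{r+1}).
\qedhere
\]
\end{proof}

\subsection{A normal form}
Let $\cH$ be the set of $n\times n$ matrices $H$ such that $H_{pq}=0$ for $p>q+1$ and
$He_n\in\C e_1$. Put $\beta_1=H_{1n}$, $\beta_j=H_{j,j-1}$ for $j\ge2$, and
$\gamma_j=\beta_1\cdots\beta_j$.

\begin{lemma}\label{hess}
{\rm(i)} If $U$ is invertible and $\psi_{k1}(U)\ne0$ for $1\le k\le n-1$, then $U$ is
$\cN_-$-conjugate to a matrix in $\cH$.

{\rm(ii)} For $H\in\cH$ one has $\det H=\pm\gamma_n$ and
\[
\psi_{kl}(H)=\pm\gamma_1\cdots\gamma_{m+1}\det H_{[m+2,n-k]}^{[n-l+1,n-1]},
\]
where the signs do not depend on $H$, and the minor is $1$ if $l=1$. In particular,
$\psi_{kl}$ does not vanish identically on $\cH$.

{\rm(iii)} Fix all entries of $H\in\cH$ except $H_{11},\dots,H_{1,n-1}$, with
$\gamma_{n-1}\ne0$. Then the map from these $n-1$ entries to the coefficients of
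$t,\dots,t^{n-1}$ in $\det(t\one-H)$ is a bijection of $\C^{n-1}$.
\end{lemma}

\begin{proof}
(i) The leading principal minors of $UK_n$ are $\pm\psi_{k1}(U)$ and
$\pm\psi_{11}(U)\det U$. So $UK_n=AB$, where $A\in\cN_-$ and $B$ is invertible and upper
triangular. Put $H=A^{-1}UA$. Since $Ae_n=e_n$, the columns of $B$ are
$He_n,\dots,H^ne_n$. Hence $He_n\in\C e_1$, and for $j<n$ the matrix $H$ maps the span of
$W_j$ into the span of $W_{j+1}$.

(ii) The first formula follows by expansion along the last column. For $1\le j\le n$,
the vector $H^je_n$ equals $\gamma_je_j$ modulo $e_1,\dots,e_{j-1}$. In $\det\Phi_{kl}(H)$,
the columns $V_k$ therefore remove the last $k$ rows, and the columns
$He_n,\dots,H^{m+1}e_n$ remove the first $m+1$ rows and contribute
$\gamma_1\cdots\gamma_{m+1}$. What remains is the stated minor. Its diagonal consists of
unconstrained entries of $H$, so it is a nonzero polynomial on $\cH$.

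(iii) The determinant is an affine function of these entries. The coefficient of
$H_{1q}$ is $\pm\beta_2\cdots\beta_q\det\bigl(t\one-H_{[q+1,n]}^{[q+1,n]}\bigr)$, a polynomial
of degree exactly $n-q$. So the map is triangular with nonzero diagonal.
\end{proof}

\end{document}
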